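\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ck}{{\mathcal C}}
\newcommand{\Dk}{{\mathcal D}}
\newcommand{\Ek}{{\mathcal E}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Pk}{{\mathcal P}}
\newcommand{\Sk}{{\mathcal S}}
\newcommand{\Tk}{{\mathcal T}}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Point spectrum of self-affine tilings]{Point spectrum of self-affine tilings with an arbitrary expansion map}
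\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every expansion map $\phi$, we determine which groups of return vectors and which groups of eigenvalues occur, up to rational span, for self-affine tilings of $\R^d$ with expansion $\phi$. This yields necessary and sufficient conditions on $\phi$ for some, or all, of these tilings to be weak-mixing, and for some, or all, of them to have the Meyer property. Besides the Pisot family condition, the answer involves the relative sizes of non-conjugate eigenvalues and the Jordan form of $\phi$. We also show that every self-affine tiling is a non-linear shear of one whose return vectors span a module determined by $\phi$ up to a linear map.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the point spectrum of the translation action associated with a self-affine tiling of $\R^d$ of finite local complexity. The eigenvalues of this action govern the Bragg peaks in the diffraction pattern of the tiling, and a basic problem is to decide what the expansion map $\phi$ says about them. For a pure dilation by $\theta$, Solomyak \cite{Sol2} proved that non-trivial eigenvalues exist exactly when $\theta$ is a Pisot number, and he pointed out that a theorem for an arbitrary $\phi$ was missing. Lee and Solomyak \cite{LS2} extended the criterion to diagonalizable maps whose eigenvalues are algebraic conjugates of equal multiplicity.

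Here we treat all expansion maps. Given $\phi$, we list the rational vector spaces spanned by the eigenvalues of the self-affine tilings with expansion $\phi$ (Theorem~\ref{th-main}). Exact criteria for weak-mixing and for the Meyer property follow (Corollary~\ref{cor-main}). For self-similar tilings, in every dimension, the answer is the expected Pisot family condition. In general it is not, and weak-mixing is not even determined by $\phi$. There are weak-mixing tilings for which the spectrum of $\phi$ is a Pisot family, and there is a planar tiling with two prototiles and expansion $\diag(4,2)$ which lacks the Meyer property. The Jordan form matters too: of two maps with the same characteristic polynomial, one may admit weak-mixing tilings while the other does not.

The earlier criteria rest on rigidity theorems, which confine the return vectors to a module determined by $\phi$. For a general expansion rigidity fails, because a tiling can be sheared in a slowly expanding direction by a Weierstrass-type function of the faster coordinates. We prove that this is the only way in which it fails, and we find all the modules that occur (Theorem~\ref{th-str}).

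\section{Historical Remarks}

We mention only the work closest to ours; broader accounts are given in \cite{Rob,BY}.

For symbolic substitutions, the eigenvalues were described by B.~Host \cite{Host} and, in algebraic terms, by S.~Ferenczi, C.~Mauduit and A.~Nogueira \cite{FMN}. Pisot families were introduced in \cite{Mau}. The Pisot criterion for self-similar tilings of the line and the plane is in \cite{Sol1}, and for pure dilations of $\R^d$ it is in \cite{Sol2}; a counterpart for diffraction is due to F.~G\"ahler and R.~Klitzing \cite{GK}. E.~A.~Robinson, Jr.\ \cite{Rob} showed that a diagonalizable expansion with no Pisot family in its spectrum forces weak-mixing; see \cite{MM} for quantitative results. J.-Y.~Lee and B.~Solomyak proved that the Meyer property is equivalent to relative denseness of the eigenvalues \cite{LS1}, and then obtained the criterion quoted above \cite{LS2}. They also observed that, for unequal multiplicities, a direct product tiling may have a Pisot family spectrum without the Meyer property. Under their assumptions, the group of eigenvalues was described by M.~Barge and J.~Kellendonk \cite{BK}.

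Rigidity originates in W.~Thurston's idea \cite{Thur} of lifting a tiling to a lattice of higher rank. It was established by R.~Kenyon for planar similitudes and for pure dilations (see \cite{Ken1} and \cite[Th.\,5.1]{Sol2}), and extended in \cite{LS2}. The same idea leads to the Perron condition on $\phi$, proved by Kenyon and Solomyak \cite{KS} for diagonalizable maps and by J.~Kwapisz \cite{Kw} in general. Sections 4 and 5 owe much to these papers. The continuous extension of the address map, its constancy in slow directions, and the use of return vectors with small transversal component come from \cite{KS}. A lifted substitution and an averaged cocycle are used in \cite{Kw}. We subtract the average at the outset, which lets us handle Jordan cells and determine the whole return module.

Our shears are shape deformations in the sense of A.~Clark and L.~Sadun \cite{CS}. It is known that deformations can destroy eigenvalues or the Meyer property, and can enlarge the return module \cite{CS,KeSa,PS}. Ours have to preserve self-affinity and the expansion map as well. The construction in Section~6 starts from Kenyon's idea \cite{Ken2} of projecting an invariant discrete surface in a lattice (see \cite{KS} for the status of that construction); its purpose is to prescribe the return module. Its last step, from point sets to tiles, follows \cite{PrS,LW,LMS}.

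\section{Preliminaries and Statement of Results}

\subsection{Self-affine tilings.}
Our conventions are those of \cite{Sol2}. Let $E=\R^d$. A {\em tile} is a compact set, equal to the closure of its interior, which carries one of finitely many {\em types}; tiles of the same type are translates of each other. A {\em tiling} is a covering of $E$ by tiles with disjoint interiors, and its finite subsets are {\em patches}. It has {\em finite local complexity} (FLC) if patches of any given bounded diameter fall into finitely many translation classes. It is {\em repetitive} if the translates of each patch occur relatively densely.

Let $\phi$ be a linear map whose eigenvalues have modulus greater than one. A {\em tile-substitution} $\om$ with expansion $\phi$ subdivides each $\phi T$ into a patch $\om(T)$, so that $\om(T+x)=\om(T)+\phi x$. It is {\em primitive} if the matrix counting the tiles of each type in these patches is primitive. A {\em self-affine tiling} is a repetitive FLC tiling $\Tk$ fixed by a primitive tile-substitution. Put
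$$
\Xi=\{z\in E:\ T,\,T+z\in\Tk \mbox{ for some } T\},\qquad \Kk=\{z\in E:\ \Tk+z=\Tk\}.
$$
We call the rational span $\Q\Xi$ the {\em return module} of $\Tk$.

Select a tile $T^+\in\om(T)$, in a position depending only on the type of $T$. There are unique {\em control points} $c(T)\in T$ with $\phi c(T)=c(T^+)$, and they satisfy $c(T+z)=c(T)+z$. Let $\Ck$ be the set of these points. The tiling has the {\em Meyer property} if $\Ck-\Ck$ is uniformly discrete.

\subsection{Tiling dynamical system.}
Let $X_\Tk$ be the closure of $\{\Tk-x:\ x\in E\}$ in the usual tiling metric. The translation action on the compact space $X_\Tk$ has a unique invariant probability measure $\mu$, see \cite{LMS}. A linear functional $\alpha$ on $E$ is an {\em eigenvalue} if some non-zero $\psi\in L^2(\mu)$ satisfies $\psi(\Sk-x)=e^{2\pi i\alpha(x)}\psi(\Sk)$ a.e., for every $x$. The eigenvalues form a group $\Ek(\Tk)$, and $\Tk$ is {\em weak-mixing} if $\Ek(\Tk)=\{0\}$. We use two known results.

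\begin{theorem} \label{th-known}
Let $\Tk$ be a self-affine tiling with expansion $\phi$.

{\bf (i)} {\em \cite[Th.\,3.13]{Sol2}} We have $\alpha\in\Ek(\Tk)$ if and only if $\alpha(\Kk)\subset\Z$ and $\dist(\alpha(\phi^kz),\Z)\to0$, as $k\to\infty$, for all $z\in\Xi$. The eigenfunction can then be chosen continuous.

{\bf (ii)} {\em \cite[Th.\,4.14]{LS1}} The tiling has the Meyer property if and only if $\Ek(\Tk)$ is relatively dense, that is, spans the dual space of $E$.
\end{theorem}

\subsection{Modules and blocks.}
By a {\em module} we mean a finite-dimensional rational vector space $N$ with an automorphism, always denoted by $M$, whose characteristic polynomial lies in $\Z[t]$. Homomorphisms commute with $M$. A {\em lattice} in $N$ is a finitely generated subgroup $L$ which spans $N$ and satisfies $ML\subset L$; every module contains one. We write $N_\R=N\otimes\R$, and $N^*$ for the rational dual, whose elements are extended linearly to real and complex vectors. For a monic irreducible $p\in\Z[t]$, let $N(p)$ be the $p$-primary component of $N$. For $\gamma\in\C$, let $N(\gamma)\subset N\otimes\C$ be the generalized eigenspace.

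If $W$ is a real vector space with a given automorphism, then $W^{\ge\rho}$ is the spectral subspace for the eigenvalues of modulus at least $\rho$, and $w^{\ge\rho}$ is the spectral projection of $w$ to it. The symbols $W^{\rho}$, $W^{<\rho}$, etc.\ are similar, and $N^{\ge\rho}$ stands for $(N_\R)^{\ge\rho}$.

\begin{defi}
Let $p\in\Z[t]$ be monic and irreducible, let $k\ge1$, and let $\rho>1$ be the modulus of a root of $p$. The {\em block} $(p,k,\rho)$ is multiplication by $t$ on the real space $(\Q[t]/(p^k))^{\ge\rho}$. We call $k$ its {\em size} and $\rho$ its {\em threshold}. It is a {\em Pisot block} if $p$ has no root of modulus in $[1,\rho)$.
\end{defi}

Thus a block has one Jordan cell of size $k$ at each root of $p$ of modulus at least $\rho$. It is Pisot exactly when its eigenvalues form a {\em Pisot family}, that is, a non-empty set of algebraic integers which contains all conjugates of its elements that have modulus at least one.

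The expansion of a self-affine tiling is always similar to a direct sum of blocks. This is a form of the Perron condition of \cite{KS,Kw}, and Section~5 contains an independent proof. The blocks are determined by the Jordan form. {\em For the rest of this section $\phi$ is a direct sum of blocks.} Put
$$
N_\phi=\bigoplus_{(p,k,\rho)}\Q[t]/(p^k),\qquad\mbox{and identify}\quad E=\bigoplus_{(p,k,\rho)}(\Q[t]/(p^k))^{\ge\rho}\subset (N_\phi)_\R,
$$
where the sums run over the blocks of $\phi$. Then $\phi=M|_E$. Let $\rho_*$ be the largest threshold of a block of $\phi$, and let $G_\phi$ be the group of linear automorphisms of $E$ commuting with $\phi$.

\subsection{Characterization of return modules.}
\begin{defi}
A pair $(X,V)$ is {\em admissible} if $X$ is a module, possibly zero, whose eigenvalues have modulus less than $\rho_*$, and $V:(N_\phi\oplus X)_\R\to E$ is a linear projection onto $E$ such that $VM=\phi V$.
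\end{defi}

The {\em standard projection} $V_0$ is the one which vanishes on $X$ and on the complements $(\Q[t]/(p^k))^{<\rho}$ of all the blocks.

\begin{defi}
A {\em shear} is a continuous map $F:E\to E$, commuting with $\phi$, such that $(F(x)-x)^\rho$ depends only on $x^{>\rho}$, for every $\rho$.
\end{defi}

A shear is a homeomorphism, since $F(x)=y$ can be solved for the components $x^\rho$ in decreasing order of $\rho$.

\begin{theorem} \label{th-str}
{\bf (i)} The return modules of the self-affine tilings with expansion $\phi$ are precisely the sets $gV(N_\phi\oplus X)$, where $g\in G_\phi$ and $(X,V)$ is admissible.

{\bf (ii)} For every such tiling $\Tk$ there are $g\in G_\phi$ and a shear $F$ such that $F(g\Tk)$ is a self-affine tiling with expansion $\phi$ and return module $V_0(N_\phi)$.
\end{theorem}

\subsection{Characterization of the point spectrum.}
Let $P\subset N_\phi$ be the sum of the summands which belong to Pisot blocks. For a submodule $B\subset P$ put
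$$
\Ek_B=\{\xi|_E:\ \xi\in N_\phi^* \mbox{ vanishes on $B$ and on all non-Pisot summands}\}.
$$
Call a polynomial $p$ {\em dominant} if it has a root of modulus at least $\rho_*$. Let $k_p$ be the largest size of a non-Pisot block of $\phi$ with polynomial $p$, or zero if there is no such block. Define a submodule $P_0\subset P$ by
$$
P_0(p)=\begin{cases} \{\zeta\in P(p):\ p(M)^{k_p}\zeta=0\} & \mbox{if $p$ is dominant,}\\ P(p) & \mbox{otherwise.}\end{cases}
$$

\begin{theorem} \label{th-main}
The spaces $\Q\Ek(\Tk)$, for self-affine tilings $\Tk$ with expansion $\phi$, are precisely the spaces $\Ek_B\circ g$, where $g\in G_\phi$ and $B$ is a submodule of $P_0$.
\end{theorem}

In other words, $P$ supplies all the eigenvalues that can be present, and $P_0$ is the part of it which a tiling can lose.

\begin{cor} \label{cor-main}
Consider all self-affine tilings with expansion $\phi$.

{\bf (i)} At least one of them has a non-zero eigenvalue if and only if the spectrum of $\phi$ contains a Pisot family.

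{\bf (ii)} Each of them has a non-zero eigenvalue if and only if $\phi$ has a Pisot block $(p,k,\rho)$ with $p$ dominant and $k>k_p$.

{\bf (iii)} At least one of them has the Meyer property if and only if all blocks of $\phi$ are Pisot. In this case each of them is carried by a shear to one with the Meyer property.

{\bf (iv)} Each of them has the Meyer property if and only if all blocks of $\phi$ are Pisot and their polynomials are dominant.
\end{cor}

\begin{cor} \label{cor-sim}
Let $\Tk$ be a self-affine tiling of $\R^d$ such that all eigenvalues of its expansion $\phi$ have the same modulus, for instance a self-similar tiling. Then $\Tk$ is weak-mixing if and only if the spectrum of $\phi$ contains no Pisot family. It has the Meyer property if and only if the spectrum of $\phi$ is a Pisot family.
\end{cor}

{\bf Remarks.}
1. If all blocks have the same threshold, then every admissible $V$ equals $V_0$, and $P_0=0$. The rigidity theorems and Pisot criteria of \cite{Sol2,LS2} belong to this case.

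2. Let $\phi=\diag(\lam_1,\lam_2)$, where $\lam_1>\lam_2$ are Perron numbers. If $\lam_1$ is Pisot, no tiling is weak-mixing. If neither number is Pisot, all tilings are weak-mixing. If only $\lam_2$ is Pisot, both kinds of tilings exist.

3. Let $\lam_\pm=3\pm\sqrt2$; these numbers form a Pisot family. By (ii), there is a weak-mixing tiling with expansion $\diag(\lam_+,\lam_+,\lam_+,\lam_-,\lam_-)$. The map with Jordan cells of sizes $2$ and $1$ at $\lam_+$ and of size $2$ at $\lam_-$ has the same characteristic polynomial, but none of its tilings is weak-mixing.

4. We classify $\Ek(\Tk)$ only up to rational span. For aperiodic tilings this determines the group up to commensurability, see the remark after Lemma~\ref{lem-eig}. Pure discreteness of the spectrum is not considered here.

\section{Addresses and shears}

In this section $\Tk$ is any self-affine tiling, with expansion $\phi$.

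\begin{defi}
An {\em address system} for $\Tk$ consists of a module $N$, a lattice $L\subset N$, a linear map $V:N_\R\to E$ with $VM=\phi V$, and a map $a:\Tk\to L$, such that:
\begin{itemize}
\item[(A1)] the tile $T-Va(T)$ depends only on the type of $T$;
\item[(A2)] so does the set of pairs (type of $T'$, $a(T')-Ma(T)$), for $T'\in\om(T)$;
\item[(A3)] $a(T')-a(T)$ takes finitely many values on pairs of intersecting tiles;
\item[(A4)] for every patch $\Pk\subset\Tk$ there is a relatively dense set of $z$ such that $\Pk+z\subset\Tk$ and $a(T+z)-a(T)$ is the same for all $T\in\Pk$;
\item[(A5)] the differences $a(T')-a(T)$, for tiles of the same type, span $N$.
\end{itemize}
\end{defi}

By (A1) and (A5), the return module is $V(N)$.

Every self-affine tiling has a {\em natural address system}. Let $L$ be the group generated by $\Ck$, which is finitely generated by FLC. Put $N=\Q L$, $M=\phi|_N$, $a(T)=c(T)$, and let $V$ extend the inclusion $N\subset E$. Only (A5) needs an argument. Two iterates of $T\mapsto T^+$ have the same type, so $\phi^k(\phi^m-I)c(T)\in\Xi$ for some $k\ge0$, $m\ge1$. The map $\phi^k(\phi^m-I)$ is injective on $E$ and maps the finite-dimensional space $\Q\Xi$ onto itself. Hence $c(T)\in\Q\Xi$, and $N=\Q\Xi$.

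\begin{lemma} \label{lem-lift}
For every address system there is a uniformly continuous map $f:E\to N^{>1}$ such that $f\circ\phi=M\circ f$, $V\circ f=I$, and
\begin{equation} \label{eq-loc}
f(x+z)=f(x)+\bigl(a(T+z)-a(T)\bigr)^{>1}\quad\mbox{if } x\in T \mbox{ and } T,\,T+z\in\Tk.
\end{equation}
\end{lemma}

{\em Proof.} The tiles meeting a unit ball are bounded in number, and any two of them are joined by a chain of such tiles with consecutive ones intersecting. By (A3), their addresses differ by a bounded amount. Given $x$, choose tiles $T_k\ni\phi^kx$. Then $a(T_{k+1})-Ma(T_k)$ is bounded by (A2), so the limit
$$
f(x)=\lim_{k\to\infty}M^{-k}a(T_k)^{>1}
$$
exists, uniformly in $x$, and does not depend on the choices. If $|\phi^kx-\phi^ky|\le1$, then $|f(x)-f(y)|$ is exponentially small in $k$. Thus $f$ is uniformly continuous. Clearly $f\circ\phi=M\circ f$. Since $V$ vanishes on $N^{\le1}$ and $Va(T_k)-\phi^kx$ is bounded, $Vf(x)=x$. For (\ref{eq-loc}), take $T_k\in\om^k(T)$ and note that $a(T_k+\phi^kz)-a(T_k)=M^k(a(T+z)-a(T))$, by (A1) and (A2). \qed

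\medskip

We call $f$ the {\em lift}. Note that $f(0)=0$, because $f(0)=Mf(0)$.

\begin{lemma} \label{lem-def}
Let $V':N_\R\to E$ be linear, with $V'M=\phi V'$, and suppose that $F=V'\circ f$ is a homeomorphism. Then $F(\Tk)$ is a self-affine tiling with expansion $\phi$. The same addresses, with $V'$ in place of $V$, form an address system for it.
\end{lemma}

{\em Proof.} By (\ref{eq-loc}), $F(T+z)=F(T)+V'(a(T+z)-a(T))$. So tiles of the same type remain translates, and (A1) holds. Since $F$ commutes with $\phi$, the set $\phi F(T)$ is subdivided into the patch $F(\om(T))$. By (A2), this is a tile-substitution with the same matrix as $\om$, and it fixes $F(\Tk)$. Properties (A2), (A3), (A5) are unaffected. By (A1) and (A3), there are finitely many pairs of intersecting tiles up to translation, which implies FLC. Finally, $F$ is uniformly continuous and onto, so it takes relatively dense sets to relatively dense sets. This gives (A4), and hence repetitivity. \qed

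\medskip

We will also need some linear algebra. The {\em hull} of a real subspace $U\subset N_\R$ is the smallest rational subspace of $N$ whose real span contains $U$. If $U$ is $M$-invariant, its hull is a submodule. In that case taking hulls commutes with taking primary components, since the primary projections are rational polynomials in $M$.

\begin{lemma} \label{lem-gal}
Let $N_1,N_2,N_3$ be $p$-primary modules, and let $\gamma$ be a root of $p$.

{\bf (i)} If $\xi\in N_1^*$ vanishes on $N_1(\gamma)$, then $\xi=0$.

{\bf (ii)} Let $\psi:N_1\to N_3$ and $\pi:N_2\to N_3$ be homomorphisms. If $\psi=\pi u$ on $N_1(\gamma)$ for a complex linear map $u:N_1(\gamma)\to N_2(\gamma)$ commuting with $M$, then $\psi=\pi u'$ for a homomorphism $u':N_1\to N_2$.
\end{lemma}

{\em Proof.} The generalized eigenspaces are defined over $\overline\Q$, and the Galois group permutes them transitively. This proves (i). In (ii), the conditions on $u$ are linear equations with algebraic coefficients, so there is an algebraic solution. Its conjugates give solutions at the other roots of $p$. Their direct sum solves the rational linear system $\pi u'=\psi$, $u'M=Mu'$, which therefore has a rational solution. \qed

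\section{Rigidity up to a shear}

In this section we prove necessity in Theorem~\ref{th-str}(i), together with part (ii). Let $\Tk$ be any self-affine tiling, with its natural address system and lift $f$; nothing is assumed about the blocks of $\phi$. A vector $z\in\Xi$, regarded as an element of $N\subset N_\R$, is denoted by $\hat z$. Thus the last term in (\ref{eq-loc}) is $\hat z^{>1}$.

\begin{lemma} \label{lem-lin}
There is a linear map $A:E\to N^{>1}$, with $A\phi=MA$ and $VA=I$, such that $b=f-A$ satisfies
\begin{equation} \label{eq-sub}
\sup_{x\in E}|b(x+v)-b(x)|=o(|v|),\quad\mbox{as } |v|\to\infty.
\end{equation}
\end{lemma}

{\em Proof.} By (\ref{eq-loc}), the increment $f(x+v)-f(x)$ is determined by the tiles of $\Tk-x$ containing $0$ and $v$. As $f$ is uniformly continuous, this increment is a uniformly continuous function of $\Tk-x$, and it extends to a continuous function $f_v$ on $X_\Tk$. Put $Av=\int f_v\,d\mu$. This is continuous in $v$, and it is additive because $f_{v+w}(\Sk)=f_v(\Sk)+f_w(\Sk-v)$. So $A$ is linear.

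Let $\eps>0$, and let $\tilde b(x)$ be the average of $b$ over a large cube centered at $x$. By unique ergodicity, the cube can be chosen so that $|\tilde b(x+e_i)-\tilde b(x)|\le\eps$ for all $x$ and all coordinate vectors $e_i$. Since $b$ is uniformly continuous, $b-\tilde b$ is bounded. Hence $|b(x+v)-b(x)|\le\eps\sum_i|v_i|+C_\eps$, which is (\ref{eq-sub}). The linear maps $A\phi-MA=Mb-b\circ\phi$ and $I-VA=Vb$ are $o(|v|)$, so they vanish. \qed

\medskip

Fix $\rho>1$ and put $\beta=b^{\ge\rho}$, so that $\beta\circ\phi=M\circ\beta$. Consider the $\phi$-invariant subspace
$$
S=\{v\in E:\ \beta(x+tv)=\beta(x)\ \mbox{ for all } x\in E,\ t\in\R\}.
$$

\begin{lemma} \label{lem-slow}
$E^{\le\rho}\subset S$.
\end{lemma}

{\em Proof.} Let $Y\subset N^{\ge\rho}$ be the real span of all increments $\beta(x+v)-\beta(x)$ with $v\in E^{\le\rho}$. It is $M$-invariant. Suppose that $Y\ne0$, and let $Y'$ be a maximal proper invariant subspace of $Y$. In a suitable norm, $M$ acts on $Y/Y'$ as a similitude of ratio at least $\rho$. Likewise, there is an invariant flag $0=U_0\subset\dots\subset U_m=E^{\le\rho}$ such that $\phi$ acts on each $U_j/U_{j-1}$ as a similitude of ratio at most $\rho$.

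We show by induction that the increments along $U_j$ lie in $Y'$; for $j=m$ this is a contradiction. For $v\in U_j$ write $\phi^kv=v_k+u_k$, with $u_k\in U_{j-1}$ and $|v_k|=O(\rho^k)$. By the induction hypothesis,
$$
M^k\bigl(\beta(x+v)-\beta(x)\bigr)\equiv\beta(\phi^kx+v_k)-\beta(\phi^kx)\pmod{Y'}.
$$
The right-hand side is $o(\rho^k)$ by (\ref{eq-sub}). Therefore $\beta(x+v)-\beta(x)\in Y'$. \qed

\medskip

Let $Z$ be the set of $z$ such that $T+z\in\Tk$ for all tiles $T\in\Tk$ meeting the ball $B_1(0)$. It is relatively dense, and by (\ref{eq-loc}),
\begin{equation} \label{eq-Z}
f(z)=\hat z^{>1},\qquad \beta(x+z)=\beta(x)+\beta(z)\qquad\mbox{for } z\in Z,\ x\in B_1(0).
\end{equation}

\begin{lemma} \label{lem-disc}
The orthogonal projection of $Z$ to $S^\perp$ is uniformly discrete.
\end{lemma}

{\em Proof.} Let $U$ be the set of $v\in E$ for which the directional derivative $\partial_v\beta$ exists and is constant on some neighborhood of the origin. This is a subspace, and $\phi U=U$. Using a basis of $U$, we see that $\beta(x+v)=\beta(x)+\beta(v)$ for all sufficiently small $x\in E$ and $v\in U$. Applying this to $\phi^{-k}x$ and $\phi^{-k}v$, we get the same identity for all $x\in E$ and $v\in U$. Thus $\beta$ is additive on $U$, and it vanishes there by (\ref{eq-sub}). It follows that $U\subset S$.

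Suppose the lemma is false. Then there are $z_k,z_k'\in Z$ such that the projections $w_k$ of $z_k-z_k'$ are non-zero and tend to zero. We may assume that $w_k/|w_k|\to e\in S^\perp$. If $x$ and $x+w_k$ lie in $B_1(0)$, then by (\ref{eq-Z}) and the definition of $S$,
$$
\beta(x+w_k)+\beta(z_k')=\beta(x+w_k+z_k')=\beta(x+z_k)=\beta(x)+\beta(z_k).
$$
So $\beta(x+w_k)-\beta(x)$ does not depend on $x$. Approximating $te$ by integer multiples of $w_k$, we obtain $\beta(x+te)-\beta(x)=\beta(te)$ for $|x|,|t|<1/2$. In particular, $t\mapsto\beta(te)$ is continuous and locally additive, hence linear near $0$. Therefore $e\in U\subset S$, a contradiction. \qed

\medskip

Let $H_\rho\subset N$ be the hull of $A(E^{\le\rho})$.

\begin{lemma} \label{lem-hull}
We have $H_\rho^{\ge\rho}\subset AE$. If $AE\subset(H_\rho)_\R$, then $N^{\ge\rho}\subset AE$.
\end{lemma}

{\em Proof.} Consider the submodule $H'=\{\zeta\in N:\ V\zeta\in S,\ \zeta^{\ge\rho}\in AE\}$. Given $v\in S$, choose $z_k\in Z$ at a bounded distance from $kv$. By Lemma~\ref{lem-disc}, their projections to $S^\perp$ take finitely many values. So there is $j$ such that $z_k-z_j\in S$ for infinitely many $k$. For these $k$ we have $\beta(z_k)=\beta(z_j)$, and (\ref{eq-Z}) shows that $\hat z_k-\hat z_j\in H'$. The space $H'_\R$ is invariant under spectral projections, hence it contains the vectors
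$$
\frac{(\hat z_k-\hat z_j)^{>1}}{k}=\frac{f(z_k)-f(z_j)}{k},
$$
which tend to $Av$. Thus $AS\subset H'_\R$, and $H_\rho\subset H'$ by Lemma~\ref{lem-slow}. This proves the first claim.

If $AE\subset(H_\rho)_\R$, then $E=VAE\subset S$, so $\beta\equiv0$. Now (\ref{eq-loc}) gives $\hat z^{\ge\rho}\in AE$ for all $z\in\Xi$, and the vectors $\hat z$ span $N_\R$. \qed

\begin{lemma} \label{lem-sum}
$H_\rho$ is a direct summand of the module $N$.
\end{lemma}

{\em Proof.} Put $H=H_\rho$, and suppose that $H(p)\ne0$. Among the roots of $p$ which are eigenvalues of $\phi$ on $E^{\le\rho}$, take one, $\gamma$, of largest modulus. Then $H(p)=H_{|\gamma|}(p)$. By Lemma~\ref{lem-hull}, applied with $|\gamma|$ in place of $\rho$, the space $H(\gamma)$ is the image under $A$ of the generalized $\gamma$-eigenspace of $\phi$. Since $VA=I$, the kernel of $V$ in $N(\gamma)$ is an invariant complement to it. By Lemma~\ref{lem-gal}(ii), the identity map of $N(p)/H(p)$ lifts to a homomorphism into $N(p)$. \qed

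\begin{prop} \label{prop-nec}
The map $\phi$ is similar to a direct sum of blocks. There are $g\in G_\phi$ and an admissible pair $(X,V)$ such that the natural address system of $g\Tk$ has module $N_\phi\oplus X$ and projection $V$, and its map $A$ is the inclusion of $E$.
\end{prop}

{\em Proof.} The submodules $H_\rho$ increase with $\rho$. Let $\rho_1<\dots<\rho_s$ be the values at which they jump. By Lemma~\ref{lem-sum}, we can write $N=N_1\oplus\dots\oplus N_s$, so that $N_1\oplus\dots\oplus N_j=H_{\rho_j}$ for $j<s$. We claim that
\begin{equation} \label{eq-dec}
AE=N_1^{\ge\rho_1}\oplus\dots\oplus N_s^{\ge\rho_s}.
\end{equation}
The inclusion ``$\supset$'' is Lemma~\ref{lem-hull}, whose second part applies to $\rho_s$. Conversely, suppose $E^\rho\ne0$, and let $j$ be the last index with $\rho_j\le\rho$. Then $H_\rho=H_{\rho_j}$, so $A(E^\rho)\subset N_1^\rho\oplus\dots\oplus N_j^\rho$. This proves (\ref{eq-dec}). Taking $\rho=\rho_j$, we also see that $N_j^{\rho_j}\ne0$, since there is a jump at $\rho_j$.

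Split each $N_j$ into cyclic modules $\Q[t]/(p^k)$. A summand for which $p$ has a root of modulus at least $\rho_j$ contributes one block to (\ref{eq-dec}). Since $A$ conjugates $\phi$ to $M|_{AE}$, these are the blocks of $\phi$, and these summands add up to $N_\phi$. Every $\rho_j$ is the threshold of a block, so the remaining summands form a module $X$ with eigenvalues of modulus less than $\rho_*$. By (\ref{eq-dec}), $AE$ is the standard copy of $E$ in $(N_\phi)_\R$. Thus we may regard $A$ as an element $g\in G_\phi$, and the projection $AV$ is the one belonging to $g\Tk$. \qed

\medskip

{\em Proof of necessity in Theorem~\ref{th-str}}(i) {\em and of part} (ii). Necessity is contained in Proposition~\ref{prop-nec}. Let $f=I+b$ be the lift of $g\Tk$, and put $F=V_0\circ f$. Then $(F(x)-x)^\rho=V_0(b(x)^\rho)$, which depends only on $x^{>\rho}$ by Lemma~\ref{lem-slow}. So $F$ is a shear, and Lemma~\ref{lem-def} gives (ii). \qed

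\section{Tilings with a prescribed return module}

Sufficiency in Theorem~\ref{th-str}(i) will be deduced from the following statement.

\begin{prop} \label{prop-con}
Let $N$ be a module and $\rho>1$, with $N^{\ge\rho}\ne0$. There is a self-affine tiling of $N^{\ge\rho}$, whose expansion is the restriction of $M$, which has an address system with module $N$ and with $Vw=w^{\ge\rho}$.
\end{prop}

\begin{cor} \label{cor-con}
Let $\phi$ be a direct sum of blocks. For every admissible pair $(X,V)$, some self-affine tiling with expansion $\phi$ has an address system with module $N_\phi\oplus X$ and projection $V$.
\end{cor}

{\em Proof.} Let $N_i$ be the summands of $N_\phi$, and let $\rho_i$ be their thresholds. Add $X$ to one summand with $\rho_i=\rho_*$; this does not change $N_i^{\ge\rho_i}$. Apply Proposition~\ref{prop-con} to each $(N_i,\rho_i)$. The direct product of the resulting tilings is a self-affine tiling of $E$, with an address system whose projection is $V_0$. Its lift is $f(x)=\sum_if_i(x_i)$, where $x_i\in N_i^{\ge\rho_i}$ are the components of $x$, and $f_i(x_i)-x_i\in N_i^{<\rho_i}$. Hence
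$$
(Vf(x)-x)^\rho=\sum_{i:\,\rho_i>\rho}V\bigl(f_i(x_i)^\rho\bigr),
$$
which depends only on $x^{>\rho}$. So $V\circ f$ is a shear, and Lemma~\ref{lem-def} applies. \qed

\medskip

Together with the action of $G_\phi$, this completes the proof of Theorem~\ref{th-str}. The rest of the section proves Proposition~\ref{prop-con}. We define a local rule which inflates a net of lattice points lying near a Lipschitz graph and then fills in the gaps. Around every point that has survived long enough, the rule plants a standard pattern. This pattern makes the fixed point repetitive and forces its addresses to span $N$.

\subsection{Configurations.}
Put $E=N^{\ge\rho}$, $K=N^{<\rho}$, $\phi=M|_E$, and write $w=\bar w+w^*$ with $\bar w\in E$, $w^*\in K$. Choose a Euclidean norm with $E\perp K$, and constants $\lam>1>\tau>0$, such that
$$
|\phi x|\ge\lam^2|x|\ \mbox{ on } E,\qquad |Mw|\le\tau\lam^2|w|\ \mbox{ on } K.
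$$
Fix a lattice $L\subset N$ and a prime $q$ not dividing $\det M$. Choose $c>0$ so that every coset of $qL$ in $L$ comes within distance $c$ of every point of $N_\R$. The balls $B_t(x)$ are closed and lie in $E$. Ties between nearest points are resolved by a fixed lexicographic order on $L$; this commutes with translations.

There are five parameters, $D,r,R,R',n$. They are chosen in this order, each sufficiently large in terms of the preceding ones. The conditions on $D$ are
\begin{equation} \label{eq-D}
D\ge2c,\qquad(\lam^2-\lam)D\ge2c.
\end{equation}

A {\em configuration} is a set $\Lam\subset L$, whose points carry {\em ages} in $\{0,\dots,n\}$, such that:
\begin{itemize}
\item[(C1)] $|\bar\ell-\bar m|\ge\lam^jD$ for distinct $\ell,m\in\Lam$ whose ages are both at least $j$;
\item[(C2)] every ball of radius $8D$ contains a point $\bar\ell$ with $\ell\in\Lam$;
\item[(C3)] there is a $1$-Lipschitz map $h:E\to K$ with $|\ell^*-h(\bar\ell)|\le2c$ for all $\ell\in\Lam$.
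\end{itemize}
Points of age $n$ are called {\em old}. For $\ell\in L$ let
$$
\Lam[\ell,t]=\{m-\ell:\ m\in\Lam,\ |\bar m-\bar\ell|\le t\},
$$
with the ages retained. By (C3), for each $t$ there are finitely many such patterns with $\ell\in\Lam$.

\subsection{The local rule.}
Given a configuration $\Lam$, we build $\Psi\Lam$ in four steps. The {\em core} and the {\em zone} of an old point $\ell$ are the balls $B_R(\phi\bar\ell)$ and $B_{R'}(\phi\bar\ell)$. For large $n$ the zones are disjoint, by (C1). Put $D'=8D\|\phi\|$, so that every ball of radius $D'$ contains some $\phi\bar\ell$.

\smallskip

{\em Step 1: heights.} The map $h_0=M\circ h\circ\phi^{-1}$ is $\tau$-Lipschitz, and
\begin{equation} \label{eq-h0}
|M\ell^*-h_0(x)|\le2c\|M\|+|\phi\bar\ell-x|\qquad\mbox{for } \ell\in\Lam,\ x\in E.
\end{equation}
Let $s(x)=M\ell^*$, where $\ell\in\Lam$ minimizes $|\phi\bar\ell-x|$. Then $|s-h_0|\le C_1:=2c\|M\|+D'$. Fix a smooth probability density $\eta$ supported in $B_1(0)$, and let $h_1$ be the convolution of $s$ with $r^{-\dim E}\eta(\cdot/r)$. Note that $h_1$ depends on $\Lam$, but not on the choice of $h$. Writing $s=h_0+(s-h_0)$, we see that $|h_1-h_0|\le C_1+r$, and that the Lipschitz constant of $h_1$ is at most $\tau+C_1\|\nabla\eta\|_1/r\le(1+\tau)/2$.

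On the core of an old point $\ell$ we have $|h_1-M\ell^*|\le C_2:=2C_1+r+R$, by (\ref{eq-h0}). Let $\Pi$ be the nearest-point projection of $K$ onto $\{w\in K:|w|\le C_2\}$. Let $\chi$ equal $1$ on $[0,R]$, vanish on $[R',\infty)$, and be linear in between. Put $h_2=h_1$ outside the zones, and
$$
h_2(x)=h_1(x)-\chi(|x-\phi\bar\ell|)\,\Pi\bigl(h_1(x)-M\ell^*\bigr)
$$
in the zone of $\ell$. Then $h_2=M\ell^*$ on the core. The map $I-\Pi$ is $1$-Lipschitz, hence so is $I-t\Pi$ for $0\le t\le1$. Thus the Lipschitz constant of $h_2$ is at most $(1+\tau)/2+C_2/(R'-R)\le1$.

\smallskip

{\em Step 2: sites.} A {\em site} is a point of $E$ labeled by an age and by a coset of $qL$. Each $\ell\in\Lam$, of age $j$, gives the site $\phi\bar\ell$, with age $\min\{j+1,n\}$ and coset $M\ell+qL$. Fix a $D$-dense subset $\{u_1,\dots,u_J\}$ of $B_{D'}(0)$. We add further sites in $J$ rounds. In round $i$ we add, simultaneously, all the points $\phi\bar\ell+u_i$ which are at distance at least $2D$ from all sites present before this round. Such a site has age $0$ and coset $M\ell+qL$.

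Sites added in the same round lie in one translate of $\phi\bar\Lam$. Therefore all sites are $\min\{2,\lam^2\}D$-separated. Every point of $E$ is within $D$ of some $\phi\bar\ell+u_i$, and so within $3D$ of a site.

\smallskip

{\em Step 3: cores.} Fix a maximal $2D$-separated set $\Sigma\subset B_{R-2D}(0)$ containing $0$. Assign to its non-zero points $z$ cosets $C_z\in L/qL$, in such a way that
\begin{equation} \label{eq-cos}
\mbox{every coset equals $C_z$ for some $z\in\Sigma$ with } \lam^2(|z|-c)>R.
\end{equation}
This is possible for large $R$. For each old $\ell$, erase all sites in its core except the center. In their place insert the sites $\phi\bar\ell+z$, for $z\in\Sigma\setminus\{0\}$, with age $0$ and coset $M\ell+C_z$. The separation bound is preserved. An erased site is within $4D$ of a site in the core, so the sites are now $7D$-dense.

\smallskip

{\em Step 4: rounding.} Replace each site $x$ by the point of its coset nearest to $x+h_2(x)$, keeping its age. The resulting set is $\Psi\Lam$.

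\smallskip

If the site $\phi\bar\ell$ was not erased, we call the point it produces the {\em heir} of $\ell$. The heir of an old point $\ell$ is exactly $M\ell$, and it is old. Rounding moves the $E$-component by at most $c$. Hence $\Psi\Lam$ satisfies (C2), and it satisfies (C3) with the map $h_2$. By (\ref{eq-D}) it satisfies (C1) for $j=0$. Points of age at least $j\ge1$ are heirs of points of age at least $j-1$, so their projections are at least $\lam^{j+1}D-2c\ge\lam^jD$ apart. Thus $\Psi\Lam$ is a configuration. Moreover, $\Psi(\Lam-\ell)=\Psi\Lam-M\ell$ for all $\ell\in L$.

\begin{lemma} \label{lem-rule}
{\bf (i)} The pattern $(\Psi\Lam)[M\ell,R-c]$ is the same for all configurations $\Lam$ and all old $\ell\in\Lam$.

{\bf (ii)} If $\ell$ is old and $t\ge R-c$, then $\Lam[\ell,t]$ determines $(\Psi\Lam)[M\ell,\lam t]$.

{\bf (iii)} For sufficiently large $t$, the same holds for every $\ell\in\Lam$.
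\end{lemma}

{\em Proof.} The points in (i) come from the core, where sites, labels and heights are prescribed relative to $M\ell$.

Put $R_0=r+D'+2JD$; it does not depend on $R,R',n$. The value $h_1(x)$ and the outcome of Step 2 at $x$ are determined by the points $m\in\Lam$ with $|\phi\bar m-x|\le R_0$. For the remaining steps we also need the old points with $|\phi\bar m-x|\le R'$. The sites relevant to $(\Psi\Lam)[M\ell,\lam t]$ lie in $B_{\lam t+c}(\phi\bar\ell)$. So a point $m\ne\ell$, with $\delta=|\bar m-\bar\ell|$, is needed only if
$$
\lam^2\delta\le\lam t+c+R_0,\qquad\mbox{or $m$ is old and}\quad\lam^2\delta\le\lam t+c+R'.
$$
For large $t$ both inequalities imply $\delta\le t$, which proves (iii). In (ii), the first one implies $\delta\le t$, provided that $(\lam^2-\lam)(R-c)\ge c+R_0$. In the second one $\ell$ and $m$ are both old, so $\delta\ge\lam^nD$. Then $c+R'\le(\lam^2-\lam)\delta$ for large $n$, and again $\delta\le t$. \qed

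\subsection{The fixed point.}
Take a maximal $2D$-separated subset of $E$ containing $0$, and round its points to $L$. Give age $n$ to the origin and age $0$ to the other points. This is a configuration $\Lam_0$, with $h=0$. Put $t_j=\lam^{j-1}(R-c)$. By Lemma~\ref{lem-rule}, the pattern $(\Psi^j\Lam_1)[M^j\ell,t_j]$ is the same for all configurations $\Lam_1$ and all old $\ell\in\Lam_1$. Hence the sequence $\Psi^j\Lam_0$ stabilizes over every ball. From now on $\Lam$ denotes its limit. It is a configuration, by the Arzel\`a--Ascoli theorem, and $\Psi\Lam=\Lam$ by Lemma~\ref{lem-rule}(ii). Furthermore,
\begin{equation} \label{eq-rec}
\Lam[M^j\ell,t_j]=\Lam[0,t_j]\qquad\mbox{for all old $\ell\in\Lam$ and } j\ge1.
\end{equation}

\begin{lemma} \label{lem-old}
The old points of $\Lam$ span $N$, and their projections are relatively dense in $E$.
\end{lemma}

{\em Proof.} Follow the successive heirs of a point $\ell\in\Lam$ for $n$ steps. Either we reach an old point, or the line is erased in a core. In both cases, for some $j\le n$, there is an old point $m$ with $\bar m$ at a bounded distance from $\phi^j\bar\ell$. Then $M^{n-j}m$ is old and projects to a bounded distance from $\phi^n\bar\ell$. This proves relative denseness.

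Let $C$ be a coset of $qL$. By (\ref{eq-cos}), the core of the origin produces a point $m_0\in\Lam\cap C$, of age $0$, with $\lam^2|\bar m_0|>R$. Let $m_1,m_2,\dots$ be its successive heirs. The norms $|\bar m_j|$ increase by (\ref{eq-D}), so the sites $\phi\bar m_j$ avoid the core of the origin. Suppose that $m_j$, with $j<n$, has no heir. Then $|\bar m_j-\bar\ell|\le R$ for some old $\ell\ne0$. Since $m_j$ has age $j$, (C1) gives $\lam^jD\le R$. Thus $j$, $|\bar m_j|$ and $|\bar\ell|$ are bounded independently of $n$. This contradicts $|\bar\ell|\ge\lam^nD$ for large $n$.

So $m_n$ exists, is old, and lies in $M^nC+qL$. As $M$ permutes $L/qL$, the old points represent all cosets of $qL$. The group they generate therefore has full rank. \qed

\subsection{The tiles.}
Define the {\em parent} $\ell$ of a point $m\in\Lam$ as follows. If some old point projects into $B_R(\phi^{-1}\bar m)$, it is unique, and it is the parent. Otherwise the parent is the point of $\Lam$ whose projection is nearest to $\phi^{-1}\bar m$. In both cases $|\phi^{-1}\bar m-\bar\ell|\le R$. We also have
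$$
|\bar\ell|\le\lam|\phi^{-1}\bar m|\le|\bar m|/\lam.
$$
Indeed, in the first case either $\ell=0$, or $|\bar\ell|\ge\lam^nD\ge R/(1-\lam^{-1})$. In the second case $|\bar\ell|\le|\phi^{-1}\bar m|+8D$, and $|\phi^{-1}\bar m|>R\ge8D/(\lam-1)$ because the origin is old. Consequently the origin is its own parent, and every point is its descendant.

Fix $t\ge2R$ so large that Lemma~\ref{lem-rule}(iii) applies and $\lam t\ge t+\|\phi\|R$. Call $\Lam[\ell,t]$ the {\em type} of $\ell\in\Lam$. The type of $\ell$ determines $\Lam[M\ell,\lam t]$, and hence it determines the children $m$ of $\ell$, relative to $M\ell$, together with their types. Let $o$ be the type of the origin. By (\ref{eq-rec}) and Lemma~\ref{lem-old}, the points of type $o$ span $N$ and have a relatively dense projection.

Let $\Lam'$ be the set of points having a descendant of type $o$. This property depends only on the type. The set $\Lam'$ contains all points of type $o$, and it contains the parents of its points. We discard the other points and types. Let $M\ell+\Dk_{ij}$ be the set of children of type $i$ of a point $\ell$ of type $j$. The matrix ${\sf S}=(\#\Dk_{ij})$ is primitive: every type leads to $o$, the type $o$ leads to every type, and ${\sf S}_{oo}>0$.

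The $k$-th generation descendants of $\ell$ project to a $D$-separated subset of $\phi^kB_{R_1}(\bar\ell)$, where $R_1=R/(1-\lam^{-2})$. So there are $O(|\det\phi|^k)$ of them, and the Perron--Frobenius eigenvalue of ${\sf S}$ is at most $|\det\phi|$.

\medskip

{\em Conclusion of the proof of Proposition~\ref{prop-con}.} By the contraction principle, there are non-empty compact sets $\Omega_j\subset E$ with
\begin{equation} \label{eq-ifs}
\phi\,\Omega_j=\bigcup_i\bigl(\Omega_i+\bar\Dk_{ij}\bigr).
\end{equation}
For $\ell\in\Lam'$ of type $j$, put $T_\ell=\Omega_j+\bar\ell$. The union of these sets is closed, relatively dense, and equal to its image under $\phi$. Therefore it is all of $E$. By Baire's theorem, some $\Omega_j$ has interior points, and by primitivity all of them do. Iterating (\ref{eq-ifs}) shows that each $\Omega_j$ is the closure of its interior.

The volumes $v_j$ of the sets $\Omega_j$ satisfy $|\det\phi|\,v_j\le\sum_i{\sf S}_{ij}v_i$. Pairing these inequalities with a positive right eigenvector of ${\sf S}$, and using the bound on its eigenvalue, we find that they are equalities. So the unions in (\ref{eq-ifs}) and in all its iterates are disjoint in measure. Any finite subset of $\Lam'$ lies in a single generation of descendants of the origin. Hence the sets $T_\ell$ have disjoint interiors. They form a tiling $\Tk$, fixed by the primitive tile-substitution $\om$ which is defined by (\ref{eq-ifs}).

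Put $a(T_\ell)=\ell$. Properties (A1) and (A2) hold by construction, while (A3) and FLC follow from (C3). Every patch lies in some $\om^k(T_0)$, and it recurs in $\om^k(T_\ell)$, with addresses shifted by $M^k\ell$, for each $\ell$ of type $o$. This gives (A4) and repetitivity. Finally, (A5) holds because the points of type $o$ include the origin and span $N$. \qed

\section{Pisot blocks and eigenvalues}

The first lemma is a classical argument of Pisot type; compare \cite{Host,FMN,CS}.

\begin{lemma} \label{lem-pis}
Let $L$ be a lattice in a module $N$, and let $\sigma$ be a real linear functional on $N_\R$ with $\dist(\sigma(M^k\zeta),\Z)\to0$ for all $\zeta\in L$. Then $\sigma=\xi M^{-k}$ on $N^{\ge1}$, for some $k\ge0$ and some $\xi\in N^*$ with $\xi(L)\subset\Z$.
\end{lemma}

{\em Proof.} Using a basis of $L$, write $\sigma M^k=\xi_k+\eps_k$, where $\xi_k(L)\subset\Z$ and $\eps_k\to0$. The functional $\eps_{k+1}-\eps_kM$ is integer-valued on $L$ and tends to zero, so it vanishes for large $k$. For such $k$ we have $\eps_kM^j\to0$ as $j\to\infty$, which means that $\eps_k=0$ on $N^{\ge1}$. \qed

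\begin{lemma} \label{lem-eig}
Suppose that $\Tk$ has an address system with module $N=N_\phi\oplus X$ and projection $V$, where $(X,V)$ is admissible. Let $K=\ker V$. Then
$$
\Q\Ek(\Tk)=\{\xi|_E:\ \xi\in N^*,\ \xi(K^{\ge1})=0\}.
$$
\end{lemma}

{\em Proof.} We have $N^{\ge1}=E\oplus K^{\ge1}$. The differences in (A5) generate a group $L_0$, which is a lattice by (A2) and (A5). Its image $VL_0$ is the group generated by $\Xi$. If $\alpha\in\Ek(\Tk)$, then Lemma~\ref{lem-pis} applies to $\alpha V$ and $L_0$, by Theorem~\ref{th-known}(i). This gives the inclusion ``$\subset$''.

Conversely, let $\xi(K^{\ge1})=0$ and $\alpha=\xi|_E$. After multiplying by an integer, we have $\xi(L_0)\subset\Z$. For $\zeta\in L_0$,
$$
\xi(M^k\zeta)-\alpha(\phi^kV\zeta)=\xi(M^k\zeta^{<1})\to0,
$$
so $\dist(\alpha(\phi^kz),\Z)\to0$ for all $z\in\Xi$. The group $\Kk\subset\Xi$ is discrete and $\phi\Kk\subset\Kk$. Hence $\Q\Kk$ is a module whose eigenvalues all have modulus greater than one. Lemma~\ref{lem-pis}, applied to this module, shows that $\alpha$ is rational on $\Kk$. By Theorem~\ref{th-known}(i), a non-zero integer multiple of $\alpha$ is an eigenvalue. \qed

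\medskip

{\bf Remark.} If $\Kk=\{0\}$, the proof shows that $\Ek(\Tk)=\bigcup_{k\ge0}G\circ\phi^{-k}$, an increasing union, where $G$ is the finitely generated group of those $\xi|_E$ for which $\xi(K^{\ge1})=0$ and $\xi(L_0)\subset\Z$. Two groups of this form with the same rational span are commensurable.

\medskip

Below we write $N_\phi\oplus X=P\oplus N'$, where $N'$ is the sum of $X$ and the non-Pisot summands. Then $P^{\ge1}=P^{>1}$ and $E=P^{>1}\oplus E'$, where $E'=E\cap N'_\R$.

\medskip

{\em Proof of necessity in Theorem~\ref{th-main}.} By Proposition~\ref{prop-nec}, after applying an element of $G_\phi$ we are in the situation of Lemma~\ref{lem-eig}. Let $H$ be the hull of $K^{\ge1}$. Then $\Q\Ek(\Tk)$ consists of the restrictions $\xi|_E$, where $\xi\in N^*$ and $\xi(H)=0$. Put $B=H\cap P$.

We claim that there is a homomorphism $u:N'\to P$ with $\zeta-u\zeta\in H$ for all $\zeta\in N'$. Suppose that $N'(p)\ne0$. Since $p(0)$ is a non-zero integer, $p$ has roots of modulus at least one. Let $\gamma$ be such a root of least modulus. It is not an eigenvalue of any non-Pisot block, so $V$ maps $N'(\gamma)$ into $P(\gamma)$. Moreover, $w-Vw\in H\otimes\C$ for $w\in N'(\gamma)$. The claim now follows from Lemma~\ref{lem-gal}(ii), applied to the maps of $N'(p)$ and $P(p)$ into $N(p)/H(p)$.

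Consequently $H=B+(I-u)N'$, and $\xi(H)=0$ if and only if $\xi(B)=0$ and $\xi=\xi u$ on $N'$. Define $g\in G_\phi$ by $g(x+x')=(x+ux')+x'$, for $x\in P^{>1}$ and $x'\in E'$. Then $\Q\Ek(\Tk)=\Ek_B\circ g$.

It remains to check that $B\subset P_0$. If $p$ is dominant, then $X(p)=0$, so $p(M)^{k_p}$ annihilates $N'(p)$. Since $I-V$ vanishes on $P^{\ge1}$, we have $K^{\ge1}=(I-V)(N')^{\ge1}$. Hence $p(M)^{k_p}$ annihilates the $p$-primary part of $K^{\ge1}$, and also its hull $H(p)\supset B(p)$. \qed

\medskip

{\em Proof of sufficiency in Theorem~\ref{th-main}.} Let $B\subset P_0$ be a submodule. It is enough to realize $\Ek_B$. For each $p$ with $B(p)\ne0$, we choose a cyclic module $Y_p=\Q[t]/(p^k)$ such that $p(M)^kB(p)=0$. If $p$ is dominant, then $k_p\ge1$, and we take a non-Pisot summand of $N_\phi$ of size $k_p$. Otherwise we take a new module, and we let $X$ be the direct sum of these new modules. Its eigenvalues have modulus less than $\rho_*$.

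Choose homomorphisms $u_{p,1},\dots,u_{p,m}:Y_p\to B(p)$ whose images span $B(p)$. Let $\rho_p$ be the common threshold of the Pisot blocks with polynomial $p$, and let $W_p=Y_p^{\rho_p}$. With $K_0=\ker V_0$, we have $W_p\subset K_0^{\ge1}$ and $u_{p,j}W_p\subset P^{>1}\subset E$. Let $\pi_p$ be the projection onto the summand $(Y_p)_\R$, followed by the spectral projection onto $W_p$. Take real numbers $s_j$ such that $1,s_1,\dots,s_m$ are linearly independent over $\overline\Q$, and put
$$
V=V_0+\sum_p\sum_{j=1}^m s_j\,u_{p,j}\,\pi_p.
$$
The pair $(X,V)$ is admissible. Let $\Tk$ be a tiling given by Corollary~\ref{cor-con}.

For $K=\ker V$ we have $K^{\ge1}=(I-V)K_0^{\ge1}$. A functional $\xi\in N^*$ vanishes on $(I-V)W_p$ exactly when
$$
\xi(w)=\sum_js_j\,\xi(u_{p,j}w)\qquad\mbox{for all } w\in W_p\otimes\C.
$$
This space has a basis of vectors with algebraic coordinates. By the choice of $s_j$, the condition says that $\xi$ and all $\xi u_{p,j}$ vanish on $W_p$. Therefore $\xi(K^{\ge1})=0$ if and only if $\xi$ vanishes on $K_0^{\ge1}$ and on all the spaces $u_{p,j}W_p$. The space $K_0^{\ge1}$ lies in $N'_\R$, and its complexification contains a non-zero generalized eigenspace of each cyclic summand of $N'$. By Lemma~\ref{lem-gal}(i), the condition is equivalent to $\xi(N')=0$ and $\xi(B)=0$. Now Lemma~\ref{lem-eig} gives $\Q\Ek(\Tk)=\Ek_B$. \qed

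\medskip

{\em Proof of Corollaries~\ref{cor-main} and \ref{cor-sim}.} The common kernel of the functionals in $\Ek_B$ is $B^{>1}\oplus E'$. Hence $\Ek_B=0$ if and only if $B=P$, and $\Ek_B$ spans the dual of $E$ if and only if $B=0$ and $P=N_\phi$. By Theorems~\ref{th-main} and \ref{th-known}(ii), the four properties in Corollary~\ref{cor-main} are equivalent, respectively, to
$$
P\ne0;\qquad P_0\ne P;\qquad P=N_\phi;\qquad P=N_\phi \mbox{ and } P_0=0.
$$
These are the stated conditions. For (i), note that if the spectrum of $\phi$ contains a Pisot family, then a block containing an element of least modulus of that family is Pisot.

If $P=N_\phi$, the tiling $F(g\Tk)$ from the proof of Theorem~\ref{th-str}(ii) has an address system with projection $V_0$. By Lemma~\ref{lem-eig}, its eigenvalues span $\Ek_0$. So it has the Meyer property, and $g^{-1}Fg$ is the shear required in (iii).

In Corollary~\ref{cor-sim} all blocks have the same threshold. So their polynomials are dominant, and blocks with the same polynomial are either all Pisot or all non-Pisot. Thus $P_0=0$, and $P=N_\phi$ exactly when the spectrum of $\phi$ is a Pisot family. \qed

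\medskip

We finish with the planar example promised in the Introduction. It does not depend on Section~6.

\begin{example}
Let $(\eps_k)_{k\in\Z}$ be the fixed point, with $\eps_{-1}=\eps_0=1$, of the substitution $\eps\mapsto(\eps,\eps,-\eps,\eps)$ on $\{1,-1\}$. Define $\kappa(0)=0$ and $\kappa(k+1)-\kappa(k)=\eps_k$; then $\kappa(4k)=2\kappa(k)$. Give the square $[k,k+1]\times[l,l+1]$ the type $\eps_k$ and the address $(k,l,\kappa(k))\in\Z^3$. This is a self-affine tiling with expansion $\diag(4,2)$, and an address system for it with $M=\diag(4,2,2)$. The lift is $(x,y)\mapsto(x,y,\kappa(x))$, where $\kappa$ is now a continuous function on $\R$, of the kind introduced by Kiesswetter \cite{Kie}.

By Lemma~\ref{lem-def}, the shear $(x,y)\mapsto(x,y+s\kappa(x))$ produces a self-affine tiling with the same expansion, whose two prototiles are topological disks. Here $K$ is spanned by $(0,-s,1)$. If $s$ is irrational, Lemma~\ref{lem-eig} shows that every eigenvalue vanishes on the vertical axis. So this tiling does not have the Meyer property, although it has finite local complexity and a diagonal integer expansion.
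\end{example}

\begin{thebibliography}{99}

\bibitem{BK} M. Barge and J. Kellendonk, Proximality and pure point spectrum for tiling dynamical systems, {\em Michigan Math. J.} {\bf 62} (2013), 793--822.

\bibitem{BY} V. Berth\'e and R. Yassawi, Meyer sets, Pisot numbers, and self-similarity in symbolic dynamical systems, arXiv:2404.04116.

\bibitem{CS} A. Clark and L. Sadun, When shape matters: deformations of tiling spaces, {\em Ergodic Theory Dynam. Systems} {\bf 26} (2006), 69--86.

\bibitem{FMN} S. Ferenczi, C. Mauduit and A. Nogueira, Substitution dynamical systems: algebraic characterization of eigenvalues, {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 29} (1996), 519--533.

\bibitem{GK} F. G\"ahler and R. Klitzing, The diffraction pattern of self-similar tilings, in {\em The Mathematics of Long-Range Aperiodic Order}, Kluwer, 1997, 141--174.

\bibitem{Host} B. Host, Valeurs propres des syst\`emes dynamiques d\'efinis par des substitutions de longueur variable, {\em Ergodic Theory Dynam. Systems} {\bf 6} (1986), 529--540.

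\bibitem{KeSa} J. Kellendonk and L. Sadun, Meyer sets, topological eigenvalues, and Cantor fiber bundles, {\em J. London Math. Soc.} {\bf 89} (2014), 114--130.

\bibitem{Ken1} R. Kenyon, Inflationary tilings with a similarity structure, {\em Comment. Math. Helv.} {\bf 69} (1994), 169--198.

\bibitem{Ken2} R. Kenyon, The construction of self-similar tilings, {\em Geom. Funct. Anal.} {\bf 6} (1996), 471--488.

\bibitem{KS} R. Kenyon and B. Solomyak, On the characterization of expansion maps for self-affine tilings, {\em Discrete Comput. Geom.} {\bf 43} (2010), 577--593.

\bibitem{Kie} K. Kiesswetter, Ein einfaches Beispiel f\"ur eine Funktion, welche \"uberall stetig und nicht differenzierbar ist, {\em Math.-Phys. Semesterber.} {\bf 13} (1966), 216--221.

\bibitem{Kw} J. Kwapisz, Inflations of self-affine tilings are integral algebraic Perron, {\em Invent. Math.} {\bf 205} (2016), 173--220.

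\bibitem{LW} J. C. Lagarias and Y. Wang, Substitution Delone sets, {\em Discrete Comput. Geom.} {\bf 29} (2003), 175--209.

\bibitem{LMS} J.-Y. Lee, R. V. Moody and B. Solomyak, Consequences of pure point diffraction spectra for multiset substitution systems, {\em Discrete Comput. Geom.} {\bf 29} (2003), 525--560.

\bibitem{LS1} J.-Y. Lee and B. Solomyak, Pure point diffractive substitution Delone sets have the Meyer property, {\em Discrete Comput. Geom.} {\bf 39} (2008), 319--338.

\bibitem{LS2} J.-Y. Lee and B. Solomyak, Pisot family self-affine tilings, discrete spectrum, and the Meyer property, {\em Discrete Contin. Dyn. Syst.} {\bf 32} (2012), 935--959.

\bibitem{MM} J. Marshall-Maldonado, Quantitative weak mixing of self-affine tilings, arXiv:2408.13228.

\bibitem{Mau} C. Mauduit, Caract\'erisation des ensembles normaux substitutifs, {\em Invent. Math.} {\bf 95} (1989), 133--147.

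\bibitem{PS} A. Perryman and L. Sadun, How big is a tiling's return module?, {\em Ergodic Theory Dynam. Systems} {\bf 45} (2025), 2514--2532.

\bibitem{PrS} N. Priebe and B. Solomyak, Characterization of planar pseudo-self-similar tilings, {\em Discrete Comput. Geom.} {\bf 26} (2001), 289--306.

\bibitem{Rob} E. A. Robinson, Jr., Symbolic dynamics and tilings of $\R^d$, {\em Proc. Sympos. Appl. Math.} {\bf 60} (2004), 81--119.

\bibitem{Sol1} B. Solomyak, Dynamics of self-similar tilings, {\em Ergodic Theory Dynam. Systems} {\bf 17} (1997), 695--738; corrections, {\bf 19} (1999), 1685.

\bibitem{Sol2} B. Solomyak, Eigenfunctions for substitution tiling systems, {\em Adv. Stud. Pure Math.} {\bf 49} (2007), 433--454; arXiv:math/0512602.

\bibitem{Thur} W. Thurston, {\em Groups, Tilings, and Finite State Automata}, AMS Colloquium Lectures, 1989.

\end{thebibliography}

\end{document}
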